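\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\HH{\hbox{${\mathcal H}$\kern-5.2pt${\mathcal H}$}}
\def\C{\mathbf{C}}\def\Q{\mathbf{Q}}\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}\def\F{\mathbf{F}}\def\T{\mathbf{T}}
\def\al{\alpha}\def\be{\beta}\def\ka{\kappa}\def\la{\lambda}
\def\La{\Lambda}\def\Ga{\Gamma}\def\Si{\Sigma}\def\si{\sigma}
\def\De{\Delta}\def\de{\delta}\def\ze{\zeta}
\def\vep{\varepsilon}\def\vph{\varphi}
\def\hW{\widehat{W}}\def\bW{\overline{W}}
\def\A{\mathcal{A}}\def\M{\mathcal{M}}\def\N{\mathcal{N}}
\def\G{\mathcal{G}}\def\LL{\mathcal{L}}
\def\Ht{\mathbf{H}}\def\Hr{\mathbf{H}^{\mathrm{rat}}}
\def\Irr{\operatorname{Irr}}

\title[Double Hecke Algebras at Roots of Unity]
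{Irreducible Representations of\\ Double Affine Hecke Algebras\\
at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

This paper classifies the irreducible representations of the double
affine Hecke algebra of an arbitrary reduced root system when $q$ is
a root of unity and $t=q^k$ for integral $k.$ The order of $q,$ the
lattice, and the two values of $k$ are unrestricted. In particular,
the nonaffine Hecke subalgebra need not be semisimple.

In [C3], Cherednik constructed at roots of unity the perfect
representations, which generalize the Verlinde algebras and carry a
difference Fourier transform. He also described the generic
representations. His tool was the technique of intertwiners, and it
requires the $X$-operators to be diagonalizable. We drop this
assumption. The perfect representation then becomes one member of a
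finite family, and we find the other members, their dimensions in
the Verlinde range, and their Fourier transforms.

\vskip 0.2cm
{\it The classification.}
An irreducible representation is given by a triple $(x,y,E)$ up to
the action of the Weyl group $W.$ Here $x,y$ are points of a torus,
which record the central character. The third entry $E$ is an
irreducible module of a {\it finite} Hecke algebra attached to the
stabilizer $W_{x,y}.$ Its parameter is $\exp(2\pi i k/N),$ where
$N$ is the order of $q.$ See Theorem \ref{MAIN} for the exact
statement.

For example, let the root system be simply-laced. Then over the point
$x=y=1$ the double Hecke algebra has exactly as many irreducible
representations as its nonaffine Hecke subalgebra. This is what a
highest weight theory would predict. However the PBW decomposition
gives no such theory, because the nonaffine Hecke algebra normalizes
neither the $X$-polynomials nor the $Y$-polynomials.

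\vskip 0.2cm
{\it Characteristic $p.$}
The missing highest weights exist in positive characteristic. We show
that a block of the double Hecke algebra depends only on the chambers
of a periodic hyperplane arrangement and is defined over $\Z.$ A small
perturbation of this arrangement comes from the trigonometric
degeneration in a large characteristic $p,$ which has Verma modules.
The perturbation creates new thin chambers, and one must discard the
modules that live on them only. These turn out to be the reductions of
the modules in characteristic zero which are annihilated by the
Knizhnik-Zamolodchikov functor. This is how the finite Hecke algebra
enters.

The same argument gives a counterpart of the theorem of Andersen,
Jantzen and Soergel [AJS] on quantum groups and modular Lie algebras.
For large $p$ and all $k$ at once, the irreducible representations
over $x=y=1$ at a $p$-th root of unity have the same dimensions as
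those of the restricted rational algebra in characteristic $p$
(Theorem \ref{MODULAR}).

\vskip 0.2cm
{\it The Verlinde range.}
Let $0<hk<N$ for the Coxeter number $h.$ The representations over
$x=y=1$ then correspond to the irreducible characters of $W,$ and
Theorem \ref{DIM} gives their dimensions by one closed formula. For
the trivial character it reduces to the dimension $(N-hk)^n$ of the
perfect representation, up to a lattice factor. At odd roots of unity
and for any integral $k,$ every representation over $x=y=1$ has a
Gaussian and a Fourier transform (Theorem \ref{FOURIER}).

\vskip 0.2cm
{\it Earlier work.}
The case of $A_1$ is in [CO]. For $GL_n,$ Oblomkov [Ob] treated $q=1,$
and Varagnolo and Vasserot [VV] studied roots of unity by means of
quantum Hamiltonian reduction. Vasserot's classification [Va] for
arbitrary root systems assumes that $q$ is not a root of unity.
Concerning the rational algebras in characteristic $p,$ see
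[BFG,BaC,BM].

Several ingredients of the proof are borrowed. Completing at a weight
goes back to Lusztig [Lu]. Our chamber categories are a case of the
categories which Webster [We] attached to Coulomb branches, and the
idea of using them to pass between characteristics $p$ and $0$ is his.
Similar algebras appear in [Li]; our definition by conditions on zeros
follows [GKV]. The reduction from the trigonometric algebra to the
rational one is modeled on [BE,E]. The relation between the size of a
modular representation and the Gelfand-Kirillov dimension in
characteristic zero is due to Etingof, Bezrukavnikov and Losev [BL].

\vskip 0.2cm
{\it What remains open.}
Fractional $k$ with $t^N\neq 1$ are not covered. Our bijection is
constructed with the help of an auxiliary prime, and we do not prove
that it is independent of this choice. Outside the Verlinde range the
dimensions are reduced to the modular ones but are not calculated in
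closed form.

\vskip 0.2cm
{\it Plan of the paper.}
Section 1 contains the notation and the Main Theorem. Section 2
introduces the chamber categories, and Section 3 the necessary facts
about the degenerate algebras. The Main Theorem is proved in
Section 4. The last section is devoted to the dimensions and the
Fourier transform.

\section{Double Hecke algebras}

We use the conventions of [C3]. Let $R\subset\R^n$ be a reduced
irreducible root system with $(\al,\al)=2$ for the short roots. Put
$\nu_\al=(\al,\al)/2$ and $\al^\vee=\al/\nu_\al.$ Fix a lattice $B$
between the root lattice $Q$ and the weight lattice $P,$ and set
$\hW=W\ltimes B.$ The translation by $b$ is denoted by $U_b.$ The
affine root $[\al,\nu_\al j]$ is the function
$u\mapsto(\al,u)+\nu_\al j$ on $\R^n.$ The simple ones are
$\al_0=[-\vartheta,1],\al_1,\ldots,\al_n,$ and $\Pi\subset\hW$ is the
stabilizer of the fundamental alcove.

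Let $(P,P)=m^{-1}\Z.$ We fix an arbitrary root of unity $q^{1/(2m)}$
and denote the order of $q_\al=q^{\nu_\al}$ by $N_\al.$ Choose
integers $k_\al$ depending only on the length of $\al,$ and set
$$
0\le k_\al<N_\al,\quad t_\al^{1/2}=q_\al^{k_\al/2},\quad
\ka_\al=k_\al/N_\al,\quad \rho_k=\frac12\sum_{\al>0}k_\al\al .
$$

The group $\hW$ acts on the field $\C(X)$ generated by $X_b\ (b\in B).$
Here $X_{[b,j]}=q^jX_b$ and $U_b(X_a)=q^{-(a,b)}X_a.$ By the PBW
theorem, the double affine Hecke algebra $\HH\,$ with the lattice $B$
is the subalgebra of the smash product $\C(X)\rtimes\hW$ generated by
the $X_b,$ the group $\Pi,$ and the elements
\begin{equation}\label{gen}
t_i^{1/2}T_i-t_i=\vph_{\al_i}(s_i-1),\qquad
\vph_a=\frac{t_aX_a-1}{X_a-1},\quad 0\le i\le n.
\end{equation}
It contains the commuting elements $Y_b\ (b\in B),$ and the products
$X_aT_wY_b$ for $w\in W$ form its basis. There is a linear
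anti-involution $\triangledown$ which transposes $X_b$ and $Y_b^{-1}$
and fixes $T_1,\ldots,T_n.$ See [C3], Sections 2 and 8.

\vskip 0.2cm
{\it Central characters.}
Let
$$
\La=\{\la\in B\mid q^{(\la,B)}=1\},\qquad
\T=\operatorname{Hom}(\La,\C^*).
$$
Then $N_\al\al\in\La$ and $(\La,\al^\vee)\subset N_\al\Z.$ The point
$\vep\in\T$ given by $\vep(\la)=q^{(\la,\rho_k)}$ is $W$-invariant,
and $\vep^2=1.$

For $f\in\C[\La]^W,$ the element $f(X)$ is $\hW$-invariant and hence
central. Applying $\triangledown,$ so is $f(Y).$ The algebra $\HH\,$ is
a finite module over the subalgebra generated by these elements.
Therefore its irreducible modules are finite-dimensional. Given
$x,y\in\T,$ let $\Irr(x,y)$ be the set of their isomorphism classes
such that
$$
f(X)=f(x),\quad f(Y)=f(\vep y)\quad\hbox{for all } f\in\C[\La]^W.
$$
It depends only on the orbits $Wx$ and $Wy.$

Choose an extension $\xi:B\to\C^*$ of $x,$ and let $\Ga\subset\hW$ be
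its stabilizer. The pairing $q^{(a,b)}$ is perfect on $B/\La,$ so $B$
permutes the extensions of $x$ transitively. Thus $\Ga$ is an
extension of the stabilizer $W_x$ by $\La,$ and the $X$-weights of the
modules from $\Irr(x,y)$ belong to the finite orbit $\hW\xi.$

\vskip 0.2cm
{\it Finite Hecke algebras.}
The set
$$
R_{x,y}=\{\al\in R\mid x(N_\al\al)=1=y(N_\al\al)\}
$$
is a root subsystem. Its Weyl group is normal in the stabilizer
$W_{x,y}$ of the pair. Let $H^0$ be its Iwahori-Hecke algebra with the
quadratic relations
$$
(T_\al-e^{2\pi i\ka_\al})(T_\al+1)=0.
$$
Let $C\subset\Ga$ consist of the elements whose linear parts fix $y$
and preserve $R_{x,y}\cap R_+.$ This group acts on $H^0$ by diagram
automorphisms. We set
$$
H_{x,y}=(H^0\rtimes C)/(U_\la-y(\la),\ \la\in\La).
$$
Its dimension is $|W_{x,y}|,$ and up to isomorphism it depends only on
the $W$-orbit of $(x,y).$ For instance, $H_{1,1}$ is the Hecke algebra
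of $W.$

\vskip 0.2cm
{\bf Main Theorem.}

\begin{theorem}\label{MAIN}
For all $x,y\in\T$ there is a bijection
$$
\Irr(x,y)\ \simeq\
\bigsqcup_{(x',y')\in(Wx\times Wy)/W}\Irr H_{x',y'}.
$$
Thus the irreducible representations of $\HH\,$ are in one-to-one
correspondence with the $W$-orbits of triples $(x,y,E),$ where
$x,y\in\T$ and $E$ is an irreducible $H_{x,y}$-module.
\end{theorem}

In the simply-laced case $e^{2\pi i\ka}$ is Galois conjugate to $t.$
So for $A_n$ and $t$ of order $e>1,$ the set $\Irr(1,1)$ is labeled by
the $e$-regular partitions of $n+1.$

\section{Chamber categories}

A {\it datum} consists of the following.

a) A lattice $\La$ in a euclidean space $V$ of dimension $n,$ and a
reduced root system $\Si$ in the dual lattice $\La^*,$ which need not
span it. We put $\Phi=\{\be+j\mid\be\in\Si,\ j\in\Z\}$ and write
$\bar a=\be$ for $a=\be+j.$

b) A discrete group $\Ga$ of isometries of $V$ with the translation
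subgroup $\La,$ which preserves $\Phi$ and contains the reflections
$s_a\ (a\in\Phi).$ We require that $\Ga(0)\subset D^{-1}\La$ for an
integer $D>0,$ and set $\bW=\Ga/\La.$

c) A $\bW$-invariant function $\ka:\Si\to[0,1).$ We write
$\ka_a=\ka_{\bar a}.$

Note that the coroots $\be^\vee$ belong to $\La.$

The weight $\xi$ from Section 1 defines a datum with the same $\La$
and $\Ga.$ Namely, $\Phi$ consists of the functions
$((\al^\vee,u)+j)/N_\al$ such that $X_{[\al,\nu_\al j]}(\xi)=1.$ Thus
$$
\Si=\{\be=\al^\vee/N_\al\mid x(N_\al\al)=1\},\quad
\be^\vee=N_\al\al,\quad \ka_\be=\ka_\al,\quad \bW=W_x.
$$
To get the form required in a), we lift the simple roots of $\Si$ to
$\Phi$ and move the origin to a rational common zero of these lifts.

\vskip 0.2cm
{\it The category.}
Let $S$ be the symmetric algebra of $\La^*$ over $\Z,$ and $\de$ the
product of the positive roots of $\Si.$ The group $\Ga$ acts on $S$
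through its linear parts. The nil-Hecke ring
$\N\subset S[\de^{-1}]\rtimes\Ga$ is generated by $S,\ \Ga,$ and
$\partial_a=\bar a^{-1}(1-s_a)$ for $a\in\Phi.$ Given an alcove of
$\Phi,$ it has the $S$-basis $\{\partial_w\pi\},$ where $w$ runs over
the affine Weyl group of $\Phi$ and $\pi$ over the stabilizer of the
alcove in $\Ga$ [KK].

The hyperplanes $a=0$ are called {\it mirrors}. The mirrors and the
hyperplanes $a=\ka_a$ are the {\it walls}. The points outside the
walls are {\it generic}; they fall into {\it chambers}. The {\it type}
of a generic point $u$ is the set
$$
I(u)=\{a\in\Phi\mid a(u)>\ka_a\}.
$$
For generic $u,v$ and a variable $\eta,$ set
\begin{align*}
&m(u,v)=\prod_{a\in I(v)\setminus I(u)}(\bar a+\eta),\\
&\A^\eta(u,v)=\Bigl\{\sum_{g\in\Ga}F_g\,g\in\N[\eta]\ \Big|\
F_g\in m(gu,v)\,S[\de^{-1}][\eta]\Bigr\}.
\end{align*}
Since $m(u,w)$ divides $m(u,v)m(v,w),$ these are the sets of morphisms
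$u\to v$ of a category. The {\it chamber category} $\A$ is its image
under $\eta\mapsto0.$ The following morphisms are called
{\it elementary}:

a) the elements of $S,$ for $u,v$ from one chamber;

b) $g:u\to gu$ for $g\in\Ga;$

c) for $u,v$ from adjacent chambers, $m(u,v)\partial_a$ if they are
separated by the mirror $a=0,$ and $m(u,v)$ otherwise.

Let $l(u,v)$ be the number of mirrors between $u$ and $v,$ and
$d(u,v)$ the product of the corresponding $\bar a,$ which is defined
up to a sign.

\begin{proposition}\label{BASIS}
The left $S$-module $\A(u,v)$ has a basis $\{b_g,\ g\in\Ga\}$ formed by
products of elementary morphisms. Here
$$
b_g=\pm\, m(gu,v)|_{\eta=0}\ d(gu,v)^{-1}\,g
$$
modulo the terms $g'$ with $l(g'u,v)<l(gu,v).$ Hence for a field $K$
of characteristic $\neq2,$ the category $\A\otimes K$ is the one
generated by the elementary morphisms inside
$(S\otimes K)[\de^{-1}]\rtimes\Ga.$
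\end{proposition}

{\it Proof.} We work in $\A^\eta.$ Join $gu$ to the chamber of $v$ by a
segment which crosses the walls one at a time. Let $b_g$ be the
composition of $g$ and the morphisms c) for these crossings. When we
expand the product, choosing a reflection from at least one factor
$\partial_a$ folds the gallery and so diminishes $l.$ This gives the
leading term.

Let $n_g$ be the same product without the factors $m.$ Take the alcove
of $v$ as the fundamental one, and let $w$ send it to the alcove of
$gu.$ Since $\partial_as_a=-\partial_a,$ we get
$n_g=\pm\partial_w\,w^{-1}g.$ The elements $w^{-1}g$ send $u$ to the
fundamental alcove, so they run over one coset of its stabilizer.
Therefore $\{n_g\}$ is an $S$-basis of $\N,$ triangular with the
leading coefficients $\pm d(gu,v)^{-1}.$

Now take $\sum F_g\,g\in\A^\eta(u,v),$ and $g$ in its support with
maximal $l(gu,v).$ Expanding in terms of $\{n_g\},$ we see that
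$d(gu,v)F_g\in S[\eta].$ This polynomial is divisible by $m(gu,v)$ over
$S[\de^{-1}].$ Since $m(gu,v)$ is monic in $\eta,$ it is divisible over
$S$ too. So the term $g$ can be removed by subtracting an
$S[\eta]$-multiple of $b_g.$ By induction, the $b_g$ span
$\A^\eta(u,v).$ Their leading coefficients remain nonzero at $\eta=0$
and over $K,$ because $\be(\be^\vee)=2.$ This gives the independence.
\qed

\vskip 0.2cm
By definition, {\it $\A(u,v)$ depends only on the types of $u$ and $v,$
and not otherwise on $\ka.$} Points with $\Ga$-conjugate types are
isomorphic objects. There are finitely many types modulo $\La,$ even
when $\ka$ varies. We set $A_\ka=\oplus\A(u,v),$ where $u,v$ run over
representatives of the types modulo $\Ga.$ It is a finitely generated
ring, and only finitely many such rings occur for given $\Ga,\Phi.$

A module $\M$ over $A_\ka\otimes K$ assigns a vector space $\M(u)$ to
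each generic $u.$ By $\langle\M\rangle,$ we mean the average of
$\dim\M(u)$ over $u\in V/\La.$ We denote by $\widehat{A}_{\ka,K}$ the
completion of $A_\ka\otimes K$ with respect to the central invariants
$S^{\bW}_+$ of positive degree.

\vskip 0.2cm
{\it Trigonometric algebras.}
Let $K$ be a domain where $2D$ is invertible, and $c:\Si\to K$ a
$\bW$-invariant function. We write $K[V]$ for $S\otimes K$ with the
{\it affine} action of $\Ga.$ Let $a_i$ be the simple roots of $\Phi,$
and $\Omega\subset\Ga$ the stabilizer of the fundamental alcove. The
algebra $\Ht_c\subset K(V)\rtimes\Ga$ is generated by $K[V],\ \Omega,$
and
\begin{equation}\label{gent}
\vph_{a_i}(s_i-1),\qquad \vph_a=(a+c_a)/a .
\end{equation}

\vskip 0.2cm
{\bf Weight modules.}
In the next proposition $u_0$ is a point of the fundamental alcove, of
$\hW$ in i) and of $\Phi$ in ii).

\begin{proposition}\label{WEIGHT}
i) The completion of $\HH\,$ at the orbit $\hW\xi$ is Morita equivalent
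to $\widehat{A}_{\ka,\C}$ for the datum of $\xi.$ If a
finite-dimensional module $M$ corresponds to $\M,$ then
$\dim M=|\hW\xi|\,\langle\M\rangle.$

ii) Let $p\equiv1\bmod D$ be an odd prime, $F=\overline{\F}_p,$ and let
$0\le c_\be<p$ be integers. The completion of $\Ht_c$ over $F$ at the
orbit $\La/p\La\subset\La\otimes F$ is Morita equivalent to
$\widehat{A}_{c/p,F}.$ The generalized weight space of $M$ at
$\la\bmod p$ is $\M((u_0-\la)/p),$ and $\dim M=p^n\langle\M\rangle.$

iii) Let $f\in\Z[\La]$ be invariant under $W$ in case i) and under
$\bW$ in case ii). Then $f(U)$ in case i), and $f(U^p)$ in case ii),
correspond to $f(U)$ at every object.
\end{proposition}

{\it Proof.} The completion $\widehat{\HH}$ contains the idempotents
$e_{\xi'}$ for the points $\xi'$ of the orbit. The substitution
$X_b=\xi(b)\exp(b)$ identifies the completed local ring at $\xi$ with
the completion $\widehat{S}$ of $S\otimes\C.$ It is $\Ga$-equivariant.
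Attach the point $w^{-1}u_0$ to $w\in\hW,$ and consider the category
with the morphisms
$$
\operatorname{Hom}(w,w')=(w')^{-1}e_{w'\xi}\,\widehat{\HH}\,e_{w\xi}\,w
\ \subset\ \operatorname{Frac}(\widehat{S})\rtimes\Ga .
$$
Its modules are the $\widehat{\HH}$-modules. Let us list its
generators.

The polynomials in $X$ give $\widehat{S}.$ The idempotent $e_{w\xi},$
regarded as a morphism $w\to wg^{-1}$ for $g\in\Ga,$ gives $g.$ The
group $\Pi$ gives the morphism $1$ between points of one alcove.

It remains to consider (\ref{gen}), which connects $w$ with $s_iw.$
The corresponding points $u,v$ lie in adjacent alcoves of $\hW,$
separated by the affine root $b=-w^{-1}(\al_i),$ and $b(v)>0.$ The
denominator of $\vph_b$ vanishes at $\xi$ exactly when $b=0$ is a
mirror. Its numerator vanishes exactly when $b$ is a positive multiple
of $a-\ka_a$ for some $a\in\Phi,$ since $t_b=q_b^{k_b}.$ Hence up to a
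unit of $\widehat{S},$ the function $\vph_b$ equals $m(u,v)/\bar a$ if
$b=0$ is the mirror $a=0,$ and equals $m(u,v)$ otherwise.

In the case of a mirror, $s_b$ fixes $\xi$ and the generator is
$\vph_b(1-s_b),$ i.e. $m(u,v)\partial_a$ up to a unit. Otherwise
$\vph_b$ is regular. If $s_b\xi\neq\xi,$ the generator splits into the
morphism $\vph_b:u\to v$ and an element of $\widehat{S}.$ If
$s_b\xi=\xi,$ it is $\vph_b(1-s_b),$ and can be replaced by $\vph_b$
because $s_b\in\Ga$ is itself a morphism $u\to v.$

All the walls are among the hyperplanes $b=0.$ So we have obtained
exactly the elementary morphisms, and Proposition \ref{BASIS} gives
the equivalence. The weight space at $w\xi$ is $\M(w^{-1}u_0),$ which
results in the dimension formula.

The argument for ii) is the same, with $\Ga$ in place of $\hW$ and the
weight $0$ in place of $\xi.$ The homothety $u\mapsto pu$ conjugates
$\Ga$ into the stabilizer of $0\bmod p,$ since $p\equiv1\bmod D.$ It is
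onto, because both groups have index $p^n$ in $\Ga.$ For $b=\be+j,$ the
denominator of $\vph_b$ vanishes at $0$ when $p\mid j,$ and the
numerator when $p\mid j+c_\be.$ After the inverse homothety the
hyperplanes $b=0$ become respectively $a=0$ and $a=c_a/p$ for
$a\in\Phi.$

Claim iii) holds because $f(U)$ and $f(U^p)$ commute with all $w.$
\qed

\section{Degenerate algebras}

The elements $s_i+c_{a_i}a_i^{-1}(s_i-1)$ and $\Omega$ generate a second
copy $\{Y_g\}$ of $\Ga$ in $\Ht_c,$ and $\Ht_c=\oplus_g K[V]\,Y_g.$ We
write $Y_\la$ for its translations.

The algebra $K[V]\rtimes\Ga$ can be viewed as the algebra of
differential operators, without divided powers, on the torus
$\operatorname{Spec}K[\La],$ extended by $\Ga.$ The translations become
the functions $e^\la,$ and $\ze\in\La^*$ becomes the vector field
$\theta_\ze:e^\la\mapsto\ze(\la)e^\la.$ The {\it Dunkl realization}
[C2] embeds $\Ht_c$ into the localization of this algebra:
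\begin{equation}\label{dunkl}
Y_g\mapsto g,\qquad \ze\mapsto D_\ze=\theta_\ze-\sum_{\be\in\Si_+}
\frac{c_\be\,\ze(\be^\vee)}{1-e^{-\be^\vee}}\,s_\be .
\end{equation}
It is usually stated for a semidirect product of a lattice and a finite
group. Our $\Ga$ is contained in such a product, with the lattice
generated by $\Ga(0),$ and we take the restriction.

\vskip 0.2cm
{\it Rational algebras.}
Fix a character $y:\La\to K^*.$ We assume that $K$ is noetherian, that
$2D|\bW|$ and the nonzero elements $1-y(\be^\vee)$ are invertible, and
that the ideals of distinct points of $\bW y$ are comaximal. Let
$\bW_y$ and $\Ga_y$ be the stabilizers of $y,$ and set
$$
\Si_y=\{\be\in\Si\mid y(\be^\vee)=1\},\qquad
G_y=K\Ga_y/(U_\la-y(\la),\ \la\in\La).
$$
Thus $G_y$ is a twisted group algebra of $\bW_y.$

Let $K[z]$ be the symmetric algebra of $\La\otimes K,$ with the
generators $z_\la$ and the derivations $\nabla_\ze(z_\la)=\ze(\la).$
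The {\it rational algebra} $\Hr_{c,y}$ is generated by $K[z],\ G_y,$
and the commuting operators
$$
d_\ze=\nabla_\ze-\sum_{\be\in\Si_y\cap\Si_+}
\frac{c_\be\,\ze(\be^\vee)}{z_{\be^\vee}}\,s_\be .
$$
It equals $K[d]\otimes G_y\otimes K[z]$ as a $K$-module and is graded by
$\deg d=1,\ \deg z=-1.$ For a $G_y$-module $\si,$ free of finite rank
over $K,$ we have the Verma module $M(\si)=K[d]\otimes\si$ with
$z\si=0.$ Over a field, $L(\si)$ is its quotient by the largest
submodule contained in positive degrees. This submodule is graded.

\vskip 0.2cm
{\it Central elements.}
We will need explicit formulas for them. In c) and d) below, a
polynomial $f\in S\otimes F$ is written in a basis $\{\ze_i\}$ of
$\La^*,$ and the substitutions are made for each $\ze_i.$

\begin{lemma}\label{CENTER}
Let $F=\overline{\F}_p$ for $p\nmid 2D|\bW|,$ and let $c$ take values in
$\F_p.$ The following elements are central:

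a) $f(Y)=f(\vep U)$ in $\HH\,$ for $f\in\C[\La]^W;$

b) $f(Y^p)=f(U^p)$ in $\Ht_c$ for $f\in F[\La]^{\bW};$

c) $f(D^p-D)=f(\theta^p-\theta)$ in $\Ht_c$ for
$f\in(S\otimes F)^{\bW};$

d) $f(d^{\,p})=f(\nabla^p)$ in $\Hr_{c,y}$ for
$f\in(S\otimes F)^{\bW_y}.$
\end{lemma}

{\it Proof.} The left-hand sides are central. For a) this was noted in
Section 1. For b) it is clear from (\ref{dunkl}). For c) use that
$f(\ze^p-\ze)\in F[V]$ is $\Ga$-invariant. For d) use that $f(z^p)$ is
central and that the relations are symmetric in $z$ and $d.$

A central element commutes with the functions, so it contains no terms
with a nontrivial element of the Weyl group. Therefore each left-hand
side equals the difference or differential operator $L_f$ obtained by
moving the Weyl group to the right and replacing it by $1.$

The operators $L_f$ are also defined for generic $q$ in a), and in
characteristic zero in the other cases. There we may assume that $f$
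is defined over $\F_p;$ we lift $c$ to nonnegative integers, and the
invariant polynomial on the left to an invariant one. We use the
theorem on shift operators: for nonnegative integral parameters there
is a nonzero difference or differential operator $\G,$ independent of
$f,$ such that
\begin{equation}\label{shift}
L_f\,\G=\G\,L_f^0,
\end{equation}
where $L_f^0$ is the operator for the zero parameters. For a) see [C1];
in this case the coefficients of $X_{\rho_k}\G$ are rational functions
of the $X_\al.$ Case b) follows by substituting $X_b=q^{(b,u)}$ and
taking the leading term as $q\to1.$ For c) and d) see [O,H]; the
operators there differ from ours by the conjugation by a power of the
Weyl denominator. For a reducible root system we take the product over
the components.

Multiply $\G$ by a power of the minimal polynomial of $q^{1/(2m)}$ in
a), and by a power of $p$ otherwise, so that its specialization exists
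and is nonzero. Then (\ref{shift}) can be specialized. Now
$\G f(U)=f(\vep U)\G$ in a), because
$U_\la(X_{\rho_k})=\vep(\la)X_{\rho_k}$ for $\la\in\La.$ In the other
cases $L_f^0$ is the right-hand side of the claim, and it commutes with
$\G.$ The rings of difference and differential operators have no zero
divisors, so $\G$ can be canceled.
\qed

\vskip 0.2cm
The following remark will be used twice. Let a finite group $G$ act on
commutative algebras $Z_1,Z_2$ over a field where $|G|\neq0,$ and let
$\mathfrak m\subset Z_1$ be a $G$-stable ideal. Then
\begin{equation}\label{integral}
\hbox{every } w\in\mathfrak m\otimes Z_2
\hbox{ is integral over } \mathfrak m^G\otimes Z_2^G,
\end{equation}
i.e. it is a root of a monic polynomial with the other coefficients in
this ideal. Indeed, take the product of $T-gw$ over $g\in G\times G.$

\vskip 0.2cm
{\bf Reduction to the rational case.}
Let $\De(\si)=\Ht_c\otimes_{K\Ga_y}\si,$ where $\Ga_y$ is embedded by
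$g\mapsto Y_g.$ It is a free $K[V]$-module of finite rank.

\begin{proposition}\label{RAT}
i) Consider the $\Ht_c$-modules where every vector is annihilated by a
power of the ideal of $\bW y$ in $K[Y_\la].$ Taking the generalized
$y$-eigenspace is an equivalence from this category to the category of
$\Hr_{c,y}$-modules with locally nilpotent $z.$ It commutes with
specializations of $K$ and sends $\De(\si)$ to $M(\si).$

Over a field, let $\LL(\si)$ be the quotient of $\De(\si)$ which
corresponds to $L(\si).$

ii) Let $K=F$ and let $c$ take values in $\F_p.$ The modules $\LL(\si)$
for $\si\in\Irr G_y$ are pairwise nonisomorphic. They are exactly the
irreducible modules from i) with the weights in $\La/p\La.$

iii) Let $K=\C$ and $c=-\ka$ for the datum of $\xi.$ The
$\si\in\Irr G_y$ such that $\LL(\si)$ is a faithful $\C[V]$-module are
in one-to-one correspondence with $\Irr H_{x,y}.$
\end{proposition}

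{\it Proof.} Complete $\Ht_c$ at the orbit $\bW y,$ and let $e_y$ be the
idempotent of $y.$ The group $\Ga$ permutes the idempotents
transitively, so the completion is a matrix algebra over its corner at
$e_y.$ The terms of (\ref{dunkl}) with $\be\notin\Si_y$ are regular at
$y.$ Hence this corner is generated by the completed local ring
$\mathcal O$ at $y,$ the group $\Ga_y,$ and the operators (\ref{dunkl})
with the summation over $\Si_y\cap\Si_+$ only.

Let $\mathfrak m\subset\mathcal O$ be the ideal of $y.$ The map
$\la\mapsto e^\la/y(\la)$ extends uniquely to a homomorphism
$\mathrm e:(2D)^{-1}\La\to1+\mathfrak m.$ The elements
$\mathrm e(-g(0))\,g$ for $g\in\Ga_y$ satisfy the relations of $G_y$ and
act on functions and vector fields through their linear parts. The
reflections $s_\be$ remain unchanged.

Averaging over $\bW_y,$ we find equivariant coordinates
$z_\la\equiv\mathrm e(\la)-1\bmod\mathfrak m^2,$ so that
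$\mathcal O=K[[z]].$ For $\be\in\Si_y,$ the function
$\mathrm e(\be^\vee/2)-\mathrm e(-\be^\vee/2)$ is odd under $s_\be.$
Therefore $1-e^{-\be^\vee}$ is a unit times $z_{\be^\vee},$ and
$$
\frac{\ze(\be^\vee)}{1-e^{-\be^\vee}}\ \equiv\
\frac{\theta_\ze(z_{\be^\vee})}{z_{\be^\vee}}\mod\mathcal O .
$$
Write $\theta_{\ze_i}=\sum_jJ_{ij}\nabla_{\ze_j},$ where
$J\equiv1\bmod\mathfrak m.$ We get that the $i$-th Dunkl operator equals
$\sum_jJ_{ij}d_{\ze_j}$ modulo $\mathcal O\,G_y.$ So the corner is
$K[[z]]\otimes_{K[z]}\Hr_{c,y},$ which gives the equivalence. The
modules $\De(\si)$ and $M(\si)$ have the same universal property.

\vskip 0.2cm
Let us turn to ii). By Lemma \ref{CENTER}, the irreducible modules are
finite-dimensional. The weights of such a module belong to $\La/p\La$
if and only if $f(\theta^p-\theta)$ vanishes in it for all
$\bW$-invariant $f$ without constant term. The operators $d_\ze$ are
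nilpotent if and only if the same holds for $f(\nabla^p).$ Since the
$p$-curvature is $p$-linear,
$$
\theta_{\ze_i}^p-\theta_{\ze_i}=\sum_jJ_{ij}^p\,\nabla_{\ze_j}^p .
$$
So the difference $f(\theta^p-\theta)-f(\nabla^p)$ belongs to
$F[[z^p]]\otimes F[\nabla^p]$ and vanishes at $z=0.$ It acts nilpotently
by (\ref{integral}) for $G=\bW_y$ and Lemma \ref{CENTER}, d). Thus the
two conditions are equivalent.

It remains to classify the irreducible $\Hr_{c,y}$-modules with
nilpotent $z$ and $d.$ They are the irreducible modules of the quotient
by the invariants of positive degree in $z^p$ and in $d^{\,p}.$ This
quotient is a finite-dimensional graded algebra, so these modules admit
gradings, and its graded irreducible modules are irreducible. The
component of the lowest degree is annihilated by $z$ and generates the
module. Hence we get exactly the modules $L(\si)$ for irreducible
$\si,$ and $\si$ is recovered as the common kernel of the $z_\la.$

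\vskip 0.2cm
As for iii), filter $\De(\si)$ by the degree in $\C[V].$ The
$y$-component of the $j$-th term contains $\C[d]_{\le j}\otimes\si,$ and
coincides with it because the dimensions are equal. So $\LL(\si)$ and
$L(\si)$ have the same growth. The former is finitely generated over
$\C[V],$ and therefore is faithful exactly when the Gelfand-Kirillov
dimension of $L(\si)$ is $n.$

Let $\mathsf O$ be the category of finitely generated modules with
locally nilpotent $z$ over the rational Cherednik algebra of the Weyl
group of $\Si_y.$ Let $\mathsf O_{\rm tor}$ consist of the modules of
Gelfand-Kirillov dimension $<n.$ By [GGOR], Theorem 5.14, the KZ functor
identifies $\mathsf O/\mathsf O_{\rm tor}$ with the category of
finite-dimensional modules of the Hecke algebra with the parameters
$e^{\pm2\pi i\ka}.$ For either sign this algebra is isomorphic to $H^0.$

The group $C$ from Section 1 fixes a point inside the Weyl chamber of
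$\Si_y.$ Taking it as the base point, we make KZ and its right adjoint
$C$-equivariant. So KZ remains a quotient functor on the categories of
$C$-equivariant objects where $\La$ acts by $y.$ The simple objects of
the first of these categories are the $L(\si),$ and the second is the
category of $H_{x,y}$-modules. A quotient functor gives a bijection
between the simple objects which it does not annihilate and the simple
objects of its target.
\qed

\section{Proof of the Main Theorem}

Fix $x,y\in\T$ and the datum of $\xi.$ We may assume that $D$ is
divisible by all $N_\al.$ Below $K\subset\C$ is a finitely generated
ring, which will be enlarged finitely many times. To begin with, let it
satisfy the assumptions of Section 3 for each $y'\in Wy,$ let the ideals
of distinct points of $Wy$ be comaximal, and let the algebras $G_{y'}$
be products of matrix algebras over $K.$

\vskip 0.2cm
{\it The integral form.}
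Let $f\in\Z[\La]^W.$ The coefficients of $f(U)$ in the basis $\{b_g\}$
belong to $S[\de^{-1}]$ by Proposition \ref{BASIS}. They belong to
$\widehat{S}$ by Lemma \ref{CENTER}, a) and Proposition \ref{WEIGHT}.
Hence they are in $S\otimes\Q.$ The ring $\Z[\La]^W$ is finitely
generated, so we may assume that all $f(U)$ belong to $A_\ka\otimes K.$
They are central there. Set
\begin{equation}\label{abar}
\bar A=(A_\ka\otimes K)/
\bigl(S_+^{\bW},\ f(U)-f(y)\hbox{ for }f\in\Z[\La]^W\bigr).
\end{equation}
By the same lemma and proposition, $\bar A\otimes\C$ is Morita
equivalent to the quotient of $\HH\,$ by the central character. So it is
finite-dimensional, and its irreducible modules constitute $\Irr(x,y).$

The algebra $\bar A$ is finitely generated. After enlarging $K,$ it
becomes free of finite rank and has a nilpotent ideal whose quotient is
a product of matrix algebras over $K.$ Therefore for any homomorphism
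from $K$ to a field, the irreducible modules of the specialization of
$\bar A$ correspond bijectively to $\Irr(x,y),$ with the same dimensions
$\dim\M(u).$

\vskip 0.2cm
{\it The perturbation.}
Let $p\equiv1\bmod D$ be a large prime. Choose a homomorphism
$K\to F=\overline{\F}_p,$ which exists for almost all $p.$ We set
$$
c=(p-1)\ka,\qquad \ka'=c/p=\ka-\ka/p .
$$
Then $c$ is integral, $c\equiv-\ka\bmod p,$ and $\ka'$ is close to
$\ka.$ So $\Ht_c$ over $F$ is a specialization of $\Ht_{-\ka}$ over $K,$
and at the same time its chamber category is a perturbation of ours.

There are finitely many types for $\ka$ modulo $\Ga.$ For each of them,
fix an open ball which consists of points of this type for all
parameters sufficiently close to $\ka.$ Thus for large $p$ every type
for $\ka$ is a type for $\ka'.$ Since the morphisms depend only on the
types,
$$
A_\ka=eA_{\ka'}e
$$
for the idempotent $e$ corresponding to these types.

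We specialize $\bar A$ using the composition of $K\to F$ and the
Frobenius map. The result is $e\bar A'e,$ where $\bar A'$ is the
quotient of $A_{\ka'}\otimes F$ by $S_+^{\bW}$ and $f(U)-f(y^p).$ By
Proposition \ref{WEIGHT} and Lemma \ref{CENTER}, b), the irreducible
$\bar A'$-modules are the irreducible $\Ht_c$-modules with the weights
in $\La/p\La$ and the $Y$-eigenvalues in $Wy.$ By Proposition \ref{RAT},
ii), these are the modules $\LL_F(\si),$ where $\si\in\Irr G_{y'}$ and
$y'$ runs over the $W_x$-orbits in $Wy.$ Note that such orbits
correspond to the $W$-orbits in $Wx\times Wy.$

We say that $\LL_F(\si)$ {\it survives} if the corresponding
$\bar A'$-module $\M$ satisfies $e\M\neq0.$ The map $\M\mapsto e\M$ is a
bijection from the surviving modules to the irreducible
$e\bar A'e$-modules, and hence to $\Irr(x,y).$ Thanks to Proposition
\ref{RAT}, iii), the theorem is reduced to the following lemma.

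\begin{lemma}
For a suitable $K$ and all sufficiently large $p\equiv1\bmod D,$ the
module $\LL_F(\si)$ survives if and only if the $\Ht_{-\ka}$-module
$\LL_\C(\si)$ is faithful over $\C[V].$
\end{lemma}

{\it Proof.} First, given $\psi\in\C[V],$ we can enlarge $K$ so that
\begin{equation}\label{kill}
\psi\,\LL_\C(\si)=0\ \Leftrightarrow\ \psi\,\LL_F(\si)=0
\end{equation}
for all specializations. Indeed, let $\pi:\De(\si)\to\si$ be the
projection onto the $y'$-component $M(\si),$ followed by the projection
onto its part of degree zero. It is defined over $K.$ Over either field,
the kernel of $\De(\si)\to\LL(\si)$ is the largest submodule inside
$\ker\pi.$ So $\psi$ annihilates $\LL(\si)$ exactly when
$\pi(h\psi v)=0$ for all $h\in\Ht_{-\ka}$ and $v\in\De(\si)$ defined
over $K.$ If all these vectors vanish over $\C,$ they vanish over $F.$
If one of them does not, we invert one of its nonzero coordinates.

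Suppose that $\LL_\C(\si)$ is annihilated by $\psi\neq0.$ Impose
(\ref{kill}) and invert a nonzero coefficient of $\psi.$ Then $\psi$ is
nonzero over $F$ and vanishes at all weights of $\LL_F(\si).$ If this
module survived, $\M(u)$ would be nonzero on one of our balls. By
Proposition \ref{WEIGHT}, ii), every $\la\in\La$ with $(u_0-\la)/p$ in
this ball would be a weight. For large $p$ such $\la$ contain a lattice
cube with $\deg\psi+1$ points on each edge, distinct modulo $p.$ A
nonzero polynomial cannot vanish on this cube. So $\LL_F(\si)$ does not
survive.

Conversely, suppose that $\LL_F(\si)$ does not survive. Let $\la$ be any
of its weights and $u=(u_0-\la)/p.$ Then $u$ cannot be generic for $\ka$
and have the same type for $\ka$ and $\ka'.$ So there are $\be\in\Si$
and $j\in\Z$ such that $\ka'_\be\le\be(u)+j\le\ka_\be,$ that is,
$$
\be(u_0)-\ka_\be\ \le\ \be(\la)-pj+c_\be\ \le\ \be(u_0).
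$$
Since $|\be(u_0)|<1,$ the integer in the middle is $0$ or $-1.$ Using
that $c\equiv-\ka,$ we get that $\la\bmod p$ is a zero of
$$
\psi_0=\prod_{\be\in\Si}(\be-\ka_\be)(\be-\ka_\be+1).
$$

The invariants $S_+^{\bW}$ annihilate $\M.$ Each linear form $\ze$ is a
root of $\prod_{w\in\bW}(T-w\ze),$ so $\ze^{|\bW|}=0$ in $\M(u).$ Hence
each weight space is annihilated by the $n|\bW|$-th power of its maximal
ideal. Thus $\psi=\psi_0^{\,n|\bW|}$ annihilates $\LL_F(\si).$ This
polynomial does not depend on $p,$ so we may impose (\ref{kill}) for it
before choosing $p.$ Then $\LL_\C(\si)$ is not faithful.
\qed

\vskip 0.2cm
Theorem \ref{MAIN} is proved. The construction also gives the
dimensions.

\begin{corollary}
Let $M\in\Irr(x,y)$ correspond to $\si\in\Irr G_{y'}$ under the
bijection constructed with the prime $p,$ and let $L_F(\si)$ be the
module of the rational algebra with $c=-\ka$ in characteristic $p.$ Then
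$$
\dim M=|B/\La|\ [W:W_{x,y'}]\ p^{-n}\dim L_F(\si)+O(1/p).
$$
\end{corollary}

{\it Proof.} We have $|\hW\xi|=|B/\La|\,[W:W_x]$ and
$\dim\LL_F(\si)=[W_x:W_{x,y'}]\dim L_F(\si).$ The averages
$\langle e\M\rangle$ and $\langle\M\rangle$ differ only due to the
points whose types for $\ka$ and $\ka'$ are distinct. These points form
a set of measure $O(1/p)$ in $V/\La.$ Each $\M(u)$ is a quotient of
$\De(\si)$ by a submodule containing the $n|\bW|$-th power of a maximal
ideal times $\De(\si),$ so its dimension is bounded independently of
$p.$ It remains to use Proposition \ref{WEIGHT}.
\qed

\section{Dimensions and self-duality}

In this section $x=y=1$ and $\xi=1.$ So $\Ga=W\ltimes\La,$ and we can
take $D=1.$ The algebra $\Hr_{c,1}$ is the ordinary rational Cherednik
algebra of $W.$ Over $F,$ the modules $L_F(\si)$ for $\si\in\Irr W$ are
its {\it restricted} irreducible modules.

\begin{theorem}\label{MODULAR}
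There is a number $p_0$ depending only on $R$ with the following
property. Let $p>p_0$ be a prime, $q^{1/(2m)}$ a primitive $p$-th root
of unity, and let $0\le k_\al<p$ be arbitrary. Then $\Irr(1,1)$ is in a
dimension preserving bijection with the set of restricted irreducible
modules of the rational algebra over $\overline{\F}_p$ with $c=k.$
\end{theorem}

{\it Proof.} For large $p$ we have $\La=pB$ and $N_\al=p.$ After a
homothety the datum becomes $\Ga=W\ltimes B,\ \Si=R^\vee,\ \ka=k/p.$
Only $\ka$ depends on $p$ and $k,$ so only finitely many algebras
(\ref{abar}) occur. Choose one ring $K$ serving all of them as in
Section 4, and $p_0>2|W|$ such that $K$ maps to $\overline{\F}_p$ for
all $p>p_0.$ By Proposition \ref{WEIGHT}, the same ring $A_{k/p}$
describes $\HH\,$ over $\C$ and $\Ht_k$ over $\overline{\F}_p.$ In both
cases the dimension is $p^n\langle\M\rangle.$ Now apply Lemma
\ref{CENTER}, b) and Proposition \ref{RAT}, ii).
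\qed

\vskip 0.2cm
{\bf The Verlinde range.}
Let $Z=\sum_{\al>0}(1-s_\al)\in\C W.$ For $\si\in\Irr W,$ we define the
polynomial
$$
P_\si(\ka)=\frac{1}{n!}\sum_{i=0}^n(-1)^{n-i}\operatorname{Tr}
\Bigl((i-\ka Z)^n\ \Big|\ \si\otimes{\textstyle\bigwedge^i}\C^n\Bigr).
$$

\begin{theorem}\label{DIM}
Let $k_\al=k$ and $N_\al=N$ for all $\al,$ and $0<hk<N.$ Then
$\Irr(1,1)=\{M_\si\mid\si\in\Irr W\},$ where
$$
\dim M_\si=|B/\La|\ P_\si(k/N).
$$
\end{theorem}

{\it Proof.} We begin with a fact about roots. Let $\sum m_i\be_i=0$ be
a relation with coprime integral coefficients for a minimal dependent
set of roots. Then $\sum|m_i|\le h.$

Indeed, changing signs we may assume that all $m_i>0.$ If
$(\be_1,\be_2)>0,$ replace $\be_1$ by the root $\be_1-\be_2$ and $m_2$
by $m_1+m_2.$ This is again such a relation, with a greater sum. The
process stops at a set with nonpositive scalar products. Such a set is
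the base of an affine Dynkin diagram, possibly twisted, and the $m_i$
are its labels. So one of its elements is the negative of a root of an
irreducible subsystem, and the others are the simple roots of this
subsystem. The sum of the labels is then at most the Coxeter number of
the subsystem, which is at most $h.$

Now let $\ka$ vary. The combinatorial type of the arrangement
$\{\be=\ka+j\}$ can change only when $\sum m_i(\ka+j_i)=0$ for a
relation as above with $\sum m_i\neq0.$ It never happens for
$0<\ka<1/h.$ Hence in this interval the set of types and the algebra
(\ref{abar}) are constant. The points of a given type fill a polytope
of constant combinatorial type whose vertices are affine functions of
$\ka.$ Therefore $\langle\M\rangle$ is a polynomial $Q_\M(\ka)$ for each
irreducible module $\M$ of this algebra.

Fix an integer $c>0.$ As in the previous proof, for large $p$ the
numbers $p^nQ_\M(c/p)$ are the dimensions of the modules $L_F(\si)$ with
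the parameter $c.$ Let us calculate these dimensions.

Over $\C,$ the shift functors give a Morita equivalence between the
rational algebras with the parameters $0$ and $c$ [BEG]. It sends Verma
modules to Verma modules, and the resulting permutation of $\Irr W$
depends additively on $c$ [BC]. We choose $c$ for which this permutation
is trivial. The bimodules are graded by the Euler elements. So
$M(\mu)$ generated in degree $0$ goes to $M(\mu)$ generated in degree
$\pm cZ(\mu)+\hbox{const},$ where $Z(\mu)$ is the eigenvalue of $Z$ in
$\mu,$ and the sign and the constant do not depend on $\mu.$ All this
involves finitely many data and holds over $F$ for large $p.$

For the parameter $0,$ we have $L_F(\si)=F[d]/(d^{\,p})\otimes\si.$ Its
Koszul resolution consists of the modules
$M(\si\otimes\bigwedge^iF^n)$ generated in degrees $ip.$ Applying the
equivalence, the Hilbert series of the restricted irreducible modules
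with the parameter $c$ are
$$
(1-T)^{-n}\sum_i(-1)^i\operatorname{Tr}
\Bigl(T^{\,ip\pm cZ}\ \Big|\ \si\otimes{\textstyle\bigwedge^i}\C^n\Bigr)
$$
up to powers of $T.$ Tensoring $\si$ by the sign character changes $Z$
to $2|R_+|-Z,$ so we may take the minus sign. The value at $T=1$ is
$p^nP_\si(c/p).$

Thus the families $\{Q_\M\}$ and $\{P_\si\}$ have the same values, up to
order, at infinitely many points $c/p.$ One ordering occurs infinitely
often, so the families coincide. We substitute $\ka=k/N$ and use
Proposition \ref{WEIGHT}, i).
\qed

\vskip 0.2cm
Since $Z$ acts as $ih$ in $\bigwedge^i\C^n,$ the trivial and the sign
characters give $(1-h\ka)^n$ and $(1+h\ka)^n.$ For $A_1,\ B=P,$ and
$q^{1/2}$ of order $2N,$ we obtain the dimensions $2N\mp4k$ known from
[CO]. For $A_2$ and $\La=NB$ the three dimensions are
$$
(N-3k)^2,\qquad 2N^2-9k^2,\qquad (N+3k)^2 .
$$
The first one vanishes at $k=N/3,$ where $t$ is a primitive cube root of
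unity. Accordingly, Theorem \ref{MAIN} gives only two modules there.

\vskip 0.2cm
{\bf The Fourier transform.}
We recall two automorphisms of $\HH\,$ from [C3], Section 2. The first
one, $\tau_+,$ is the formal conjugation by the Gaussian. In the smash
product it fixes $X_b$ and $W$ and sends $U_b$ to $q^{-(b,b)/2}X_bU_b.$
The second is $\tau_-=\triangledown\tau_+\triangledown.$ They generate
an action of the central extension $PSL_2^c(\Z)$ of the modular group.
The difference Fourier transform corresponds to
$\tau_+\tau_-^{-1}\tau_+.$

\begin{theorem}\label{FOURIER}
Let the order of $q^{1/(2m)}$ be odd, and let the integers $k_\al$ be
arbitrary. Then every module from $\Irr(1,1)$ has a projective action of
$PSL_2^c(\Z)$ inducing $\tau_\pm.$ In particular, it has a Gaussian and
a Fourier transform, which are unique up to proportionality.
\end{theorem}

{\it Proof.} The orbit of $\xi=1$ consists of the points $q^a$ for
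$a\in B/\La,$ where $X_b(q^a)=q^{(a,b)}.$ Since the order is odd,
$\vep=1$ and $\gamma(q^a)=q^{(a,a)/2}$ is a well defined function on the
orbit. We regard $\gamma$ as a combination of the idempotents in
$\widehat{\HH}.$ Let $\ell_b\in\widehat{\HH}$ be equal to
$\log(q^{-(a,b)}X_b)$ near each $q^a.$ It is additive in $b,$ commutes
with the translations, and $w(\ell_b)=\ell_{w(b)}.$ So the formula
$$
\phi_s:\ U_b\mapsto\exp(s\ell_b)U_b,\qquad s\in\C,
$$
defines a one-parameter group of automorphisms of the completed smash
product, fixing the functions and $W.$ We have
$\tau_+=\phi_1\circ\operatorname{Ad}\gamma.$

The automorphisms $\phi_s$ preserve $\widehat{\HH}.$ They multiply the
elements of $\Pi$ by invertible functions and fix (\ref{gen}) for $i>0.$
For $i=0$ and $v=\exp(s\ell_\vartheta),$
$$
\phi_s\bigl(\vph_{\al_0}(s_0-1)\bigr)=
v\,\vph_{\al_0}(s_0-1)+\vph_{\al_0}(v-1).
$$
The last term is regular, because $X_{\al_0}=\exp(-\ell_\vartheta)$ near
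each pole of $\vph_{\al_0}.$

For $f\in\C[\La]^W,$ the difference $\phi_s(f(U))-f(U)$ belongs to
$\C[[\ell]]\otimes\C[\La]$ and vanishes at $\ell=0.$ By (\ref{integral})
and Lemma \ref{CENTER}, a), it is nilpotent in every finite-dimensional
$\widehat{\HH}$-module. Hence twisting by $\phi_s$ preserves the central
character. We get an action of the divisible group $\C$ on the finite
set $\Irr(1,1),$ which has to be trivial. So $\tau_+$ fixes each
isomorphism class.

The duality of modules given by $\triangledown$ permutes $\Irr(1,1).$
Therefore $\tau_-$ fixes each class as well. The Schur lemma now gives
the projective action and its uniqueness.
\qed

\end{document}
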